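# Locally Tuned String-Nets Converge to Quantum Electromagnetism in Curved Spacetime, Hawking Radiation Included

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local, exactly gauge-invariant Hamiltonian for $d$-level systems on a cubic lattice, with couplings read off pointwise from a 3+1 dimensional metric. Horizons and ergoregions are allowed. We prove that, starting from its true ground state, its real-time correlation functions converge to those of the quantum Maxwell field on that metric. The error is $O(a^2)$ in the lattice spacing $a$, and $d=O(\log(1/a))$ levels per link suffice. For a Schwarzschild black hole switched on in finite time, we prove that the lattice emits photons with Hawking's spectrum, greybody factors included.

## 1. Introduction

Quantum field theory in curved spacetime predicts that black holes radiate [2], but astrophysical black holes are far too cold for this to be seen. One response is to build a laboratory system whose excitations experience a curved metric [3]. Such an experiment is informative to the extent that the system is known to reproduce the intended field theory.

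Prémont-Schwarz [1] proposed obtaining the metric by locally tuning the couplings of a lattice model, and applied this to the emergent light of Wen's string-nets [4]. That work obtains the Schwarzschild exterior in 3+1 dimensions. It reaches the interior only in the equatorial plane, with one polarization and with couplings that keep changing in time. The argument matches effective Lagrangians, so it gives no error estimate and does not decide whether the lattice radiates.

Later work on spins in curved spacetime has concentrated on 1+1 dimensions [5,6]. The closest result is that of Kinoshita, Murata, Yamamoto and Yoshii [7]. They form a horizon in a chain equivalent to free Majorana fermions, and find the Hawking energy density numerically during a time logarithmic in the system size. Earlier studies of lattice black holes treated a 1+1 dimensional scalar field [8].

For gauge fields, rigorous truncation bounds were given in [9] and greatly improved by Fang and Tong [10]. Their cutoff is logarithmic in $1/a$ for low-energy states of the static Kogut–Susskind Hamiltonian. These bounds compare two lattice theories and do not identify a continuum limit. Driver's continuum limit of $U(1)$ theory [11] is Euclidean and flat.

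Here we prove the whole passage from a finite-dimensional Hamiltonian and its ground state to quantum electromagnetism on a curved 3+1 dimensional spacetime (Theorem 1). We then prove the Hawking effect for that Hamiltonian (Theorem 2). We know of no earlier result of either kind.

Several ingredients are borrowed. The description of a metric as a medium is Plebański's [12], and the staggered lattice is Yee's [13]. Replacing oscillators by Fourier-conjugate $d$-level variables is familiar from [14]. The continuum part of Theorem 2 follows Hawking's backward propagation of a wave packet, made rigorous for scalar and Dirac fields in [15].

Section 2 turns a metric into couplings and shows that they are stable across horizons. Section 3 shows how the quantum field emerges from the $d$-level model. Section 4 treats the black hole.

## 2. Tuned Couplings or Curved Geometry: a dictionary that holds across horizons

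Let space be the torus $(\mathbb R/L\mathbb Z)^3$ with $L\ge1$, and let $0\le t\le T$. Take any smooth metric with spacelike slices,
$$g=-\alpha^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),$$
which is Minkowskian for $t\le0$. The shift $\beta$ may be superluminal.

The flat start excludes no local geometry. The data $(\alpha,\beta,\gamma)$ form a convex set, so any compact region with such coordinates can be glued to flat space in the past and far away. This is the deformation argument of [16]. It covers compact regions of the Kruskal spacetime, and regions of Kerr that cross the ergosurface and the event horizon.

In terms of the densities $u=(D,B)$, Maxwell's equations are
$$\partial_tu=\mathcal Jhu,\qquad \mathcal J=\begin{pmatrix}0&\mathrm{curl}\\-\mathrm{curl}&0\end{pmatrix},\qquad h=\begin{pmatrix}\varepsilon&\beta\times\\-\beta\times&\varepsilon\end{pmatrix},\qquad \varepsilon=\frac{\alpha\gamma}{\sqrt{\det\gamma}}.\tag{1}$$
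We take $u$ in the range of $\mathcal J$, that is, divergence-free with no net flux. Constants $C,c>0$ may change from line to line. They depend on a lower bound for $\varepsilon$ and on bounds for finitely many derivatives of $\varepsilon$ and $\beta$, but not on $a,d,L,T$.

The quantum field starts in the Minkowski vacuum. This is the Gaussian state with $\langle u(f)u(f')\rangle=\frac12\langle f,(|\mathcal J|+i\mathcal J)f'\rangle$ for real test functions $f,f'$. Transposing the evolution gives
$$\langle u(t,f)u(t',f')\rangle=\langle v(0),Gv'(0)\rangle,\qquad G=\tfrac12|\mathcal J|^{-2}(|\mathcal J|+i\mathcal J),\tag{2}$$
where $v,v'$ solve (1) with $v(t)=\mathcal Jf$ and $v'(t')=\mathcal Jf'$.

Now take a cubic lattice of spacing $a=L/N$. A *cell* $\sigma$ is a link $e$ or a plaquette $p$, with centre $x_\sigma$. Its label $i(\sigma)$ is $D^i$ for a link along direction $i$, and $B^i$ for a plaquette normal to $i$. The couplings are
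$$\mathsf h_{\sigma\sigma'}(t)=\frac1{n_{\sigma\sigma'}}\,h_{i(\sigma)i(\sigma')}\Big(t,\frac{x_\sigma+x_{\sigma'}}2\Big)\tag{3}$$
if $\sigma'$ is one of the $n_{\sigma\sigma'}$ cells with its label nearest to $\sigma$, and zero otherwise. Thus $n=1$ for $\sigma=\sigma'$, $n=2$ for a link and a plaquette containing it, and $n=4$ for two perpendicular links or plaquettes.

Let $\mathsf C$ be the plaquette–link incidence matrix, and put
$$J=\begin{pmatrix}0&\mathsf C^T\\-\mathsf C&0\end{pmatrix},\qquad \mathcal J_a=J/a,\qquad\mathcal V=\operatorname{ran}J.$$
Let $P$ be the orthogonal projector onto $\mathcal V$. The nonzero eigenvalues of $|J|$ lie in $[4/N,4]$.

Inside a horizon $h$ is indefinite, so the energy does not control the solution. Difference schemes can be unstable in this situation [17]. The choice (3) avoids this because it satisfies a discrete Cartan formula (compare [18]).

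**Lemma 1.** *For $a\le c$, every solution of $\dot u=\mathcal J_a\mathsf hu$ in $\mathcal V$ satisfies $\|u(t)\|\le K\|u(t')\|$ for $t,t'\in[0,T]$, where $K=Ce^{CT}$.*

*Proof.* Write $\mathsf h=\mathsf e+\mathsf b$, where $\mathsf b$ couples links to plaquettes. Up to $O(a)\|D\|^2$, the form $D\cdot\mathsf eD$ is $\frac18\sum\varepsilon(x)(D,D)$. The sum runs over vertices $x$ and over the eight triples of perpendicular links at $x$. The same holds for $B$, with cubes in place of vertices. Hence $c\le\mathsf e\le C$.

Let $\mu_j$ and $\delta_j$ be the half-step average and difference quotient in direction $j$. For constant $\beta$, rule (3) replaces $(\beta\times B)_i$ by $\sum_{j,k}\epsilon_{ijk}\beta_j\mu_jB_k$. These operators commute, so
$$-\big(\mathrm{curl}_a(\beta\times B)\big)_i=\sum_j\beta_j\mu_j\delta_jB_i-\beta_i\mu_i\sum_k\delta_kB_k ,$$
and likewise for $D$. The last term vanishes on $\mathcal V$.

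For variable $\beta$, freezing the coefficients in each row changes $\mathcal J_a\mathsf b$ by an operator bounded uniformly in $a$. So on $\mathcal V$ we have $\mathcal J_a\mathsf b=\sum_j\beta_j\mu_j\delta_j+O(1)$. The centred difference $\mu_j\delta_j$ is antisymmetric, and its commutators with $\mathsf e$ and $\beta_j$ are uniformly bounded. Therefore
$$\frac d{dt}\,u\cdot\mathsf eu=u\cdot\dot{\mathsf e}u+2\,\mathsf eu\cdot\mathcal J_a\mathsf eu+2\,\mathsf eu\cdot\mathcal J_a\mathsf bu=O(\|u\|^2),$$
since the middle term is zero. Gronwall's inequality finishes the proof. ∎

The same computation shows that (1) is symmetric hyperbolic on divergence-free fields. Its Sobolev norms therefore grow by at most $Ce^{CT}$.

As an intermediate system, take oscillators with
$$[\xi_\sigma,\xi_{\sigma'}]=iJ_{\sigma\sigma'},\qquad P\xi=\xi,\qquad H_{\rm osc}(t)=\frac1{2a}\,\xi\cdot\mathsf h(t)\xi .$$
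They start in the ground state $\psi_0$ of $H_{\rm osc}(0)$. Their smeared field is
$$a\sum_\sigma f_{i(\sigma)}(x_\sigma)\,\xi_\sigma.\tag{4}$$

**Lemma 2.** *If $\|f\|_{C^8},\|f'\|_{C^8}\le1$, the oscillator two-point function differs from (2) by at most $CL^Ce^{CT}a^2$.*

*Proof.* Formula (2) holds for the oscillators with $\mathcal J_a$, the inner product $a^3\sum_\sigma$, and lattice solutions $v_a,v_a'$. Let $\Pi v$ be the average of $v$ over each plaquette and over the face dual to each link. By the divergence theorem, $\Pi v\in\mathcal V$.

All stencils are centred. Taylor's formula thus shows that $v_a(t)-\Pi v(t)$ and the residual $\partial_t\Pi v-\mathcal J_a\mathsf h\Pi v$ have norm at most $CL^Ce^{CT}a^2$. Both lie in $\mathcal V$, so Lemma 1 and Duhamel's formula give a bound of the same form for $v_a(0)-\Pi v(0)$. The lattice version of $G$ has norm at most $L/4$, so we may replace $v_a,v_a'$ by $\Pi v,\Pi v'$.

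Finally, expand in Fourier series. Modes outside the Brillouin zone contribute within the stated error, by smoothness. On the remaining modes, $\Pi$ multiplies by $1+O(a^2k^2)$. The symbol of $G$ is homogeneous of degree $-1$, and on the lattice it is evaluated at $\frac2a\sin\frac{ak_j}2$ instead of $k_j$. This changes it by $O(a^2|k|)$. ∎

## 3. Emergence of the Quantum Field

Let $d$ be odd, and give each link a basis $|m\rangle$, $m\in\mathbb Z_d$. Put $Z|m\rangle=e^{2\pi im/d}|m\rangle$ and $X|m\rangle=|m-1\rangle$. Define operators $m_\sigma$ with integer spectrum in $(-d/2,d/2)$ by
$$e^{2\pi im_e/d}=Z_e,\qquad e^{2\pi im_p/d}=\prod_eX_e^{\mathsf C_{pe}}.$$
So $m_e$ counts strings on a link, and $m_p$ is the flux measured by a closed string operator. The Hamiltonian is
$$H(t)=\frac{\pi}{ad}\sum_{\sigma,\sigma'}\mathsf h_{\sigma\sigma'}(t)\,m_\sigma m_{\sigma'}+\frac{d^2}a\sum_\sigma Q_\sigma,\qquad Q_\sigma=\mathbf 1\big(|m_\sigma|>d/8\big).\tag{5}$$
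Each term acts on at most seven links and commutes with the Gauss operators $\prod_{e\ni x}Z_e^{\pm1}$.

Set $\eta=\sqrt{2\pi/d}$, $\Lambda=d\eta$ and $\xi_\sigma=\eta m_\sigma$. Let $\hat u(t,f)$ be the operator (4) in the Heisenberg picture of (5).

**Theorem 1.** *For every $n$ there are $C,c$ with the following property. Let $a\le c$ and $d\ge Ce^{CT}\log(L/a)$. Then $H(0)$ has a unique ground state $\Omega$ on the full Hilbert space, and $\Omega$ obeys Gauss's law. For all $t_j\in[0,T]$ and $\|f_j\|_{C^8}\le1$,*
$$\Big|\langle\Omega,\hat u(t_1,f_1)\cdots\hat u(t_n,f_n)\Omega\rangle-\langle u(t_1,f_1)\cdots u(t_n,f_n)\rangle\Big|\le CL^Ce^{CT}a^2 .$$

By Lemma 2 and Wick's theorem, it suffices to compare (5) with the oscillators.

Enlarge $K$ so that $1+T\le K$; the hypothesis lets us assume $K^2\le d$. Call a quantity *negligible* if it is at most $C(Nd)^Ce^{-cd/K^2}$, and write $\approx$ for equality up to a negligible error. Negligibility survives square roots, sums over cells, and multiplication by $T/a$ or by fixed powers of $N$ and $d$. Under the hypothesis, with $C$ large, the negligible quantities below are at most $a^2$.

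### 3.1 Oscillators, rotors and string-nets

Let $V=\operatorname{ran}\mathsf C^T$, and let $\mathcal L$ be the lattice of integer vectors in $V$, with dual lattice $\mathcal L^*\subset V$. The torus has torsion-free homology, so $\mathcal L=\mathsf C^T\mathbb Z^{\rm plaquettes}$. We use three Hilbert spaces.

- **Oscillators:** $\mathcal H_0=L^2(V)$. Wave functions depend on $E=(\xi_e)\in V$ or on its Fourier conjugate $A\in V$, and $\xi_p=(\mathsf CA)_p$.
- **Rotors:** $\mathcal H_1=L^2(V/\Lambda\mathcal L^*)=\ell^2(\eta\mathcal L)$. Here $E\in\eta\mathcal L$, and $\xi_p$ is the principal value of $(\mathsf CA)_p$ modulo $\Lambda$.
- **String-nets:** $\mathcal H_2$ is the space of (5). All $\xi_\sigma$ are principal values modulo $\Lambda$.

In each space,
$$e^{i\tau\xi_{\sigma'}}F(\xi_\sigma)=F(\xi_\sigma+\tau J_{\sigma\sigma'})\,e^{i\tau\xi_{\sigma'}}.\tag{6}$$
Here we require $\tau\in\eta\mathbb Z$ if $\xi_{\sigma'}$ is a principal value, and $F$ to be $\Lambda$-periodic if $\xi_\sigma$ is.

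The set $\{A:\|\mathsf CA\|_\infty<\Lambda/2\}$ injects into $V/\Lambda\mathcal L^*$, because $\mathsf C$ is injective on $V$ and integer-valued on $\mathcal L^*$. Restricting a wave function to this set and transplanting it defines a partial isometry $R_1:\mathcal H_0\to\mathcal H_1$. In the same way, $\{E\in\eta\mathcal L:\|E\|_\infty<\Lambda/2\}$ defines $R_2:\mathcal H_1\to\mathcal H_2$. Put $R=R_2R_1$.

Let $s$ be the principal value function modulo $\Lambda$, convolved with the unit Gaussian. Then $|s|,|s'|\le C\Lambda$. For $|x|\le3\Lambda/8$ we have $s(x)\approx x$ and $s'(x)\approx1$. Also
$$s(x)=\sum_{0\neq\tau\in\eta\mathbb Z}c_\tau e^{i\tau x},\qquad|c_\tau|\le\frac{e^{-\tau^2/2}}{|\tau|},\qquad\sum_\tau|c_\tau|\le C\sqrt d\,\log d.\tag{7}$$

Call a vector $\varphi$ of norm at most $C(Nd)^C$ *$r$-confined* if $\mathbf 1(|\xi_\sigma|>r\Lambda)\varphi\approx0$ for every $\sigma$. The next two lemmas are proved in Appendix A.

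**Lemma 3.** *Fix $0<r<r'<1/4$. Let $S$ be one of $R_1,R_2,R_1^\dagger,R_2^\dagger$, and let $\varphi$ be $r$-confined. Then $S\varphi$ is $r'$-confined and $Ss(\xi_\sigma)\varphi\approx s(\xi_\sigma)S\varphi$. If $S=R_1$ or $R_2$, then also $S^\dagger S\varphi\approx\varphi$.*

**Lemma 4.** *For unit vectors $\varphi\in\mathcal H_2$, and with $\nu$ negligible,*
$$\big|\langle\varphi,([\xi_\sigma,\xi_{\sigma'}]-iJ_{\sigma\sigma'})\varphi\rangle\big|\le Cd\log d\,\big(\|Q_\sigma\varphi\|^2+\|Q_{\sigma'}\varphi\|^2\big)+\nu .$$

### 3.2 The dynamics

Let $\psi(t)$ be the evolved oscillator ground state. Consider vectors $\varphi$ obtained from $\psi(t)$ by applying a bounded number of linear forms in $\xi$ with polynomially bounded coefficients. By Lemma 1, the oscillator evolution preserves this class.

The covariance matrix of $\psi_0$ is $|J|/2$. By Lemma 1, each $\xi_\sigma$ therefore has variance at most $2K^2$ in $\psi(t)$, *uniformly in $a$*. Wick's theorem gives
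$$\|e^{\lambda\xi_\sigma}\varphi\|\le C\big(Nd(1+|\lambda|)\big)^Ce^{2\lambda^2K^2}.$$
Taking $\lambda=\pm r\Lambda/4K^2$ shows that $\varphi$ is $r$-confined for every fixed $r>0$.

The vector $\xi_\sigma\varphi$ belongs to the same class, so $s(\xi_\sigma)\varphi\approx\xi_\sigma\varphi$. Lemma 3 now yields
$$R^\dagger R\varphi\approx\varphi,\qquad Q_\sigma R\varphi\approx0,\qquad\xi_\sigma R\varphi\approx s(\xi_\sigma)R\varphi\approx R\,\xi_\sigma\varphi.\tag{8}$$
Using the last relation twice gives $H(t)R\varphi\approx RH_{\rm osc}(t)\varphi$. By Duhamel's formula, $R$ intertwines the two evolutions on these vectors up to a negligible error.

Alternating this fact with (8), we find that the $n$-point functions of (5) in $R\psi_0$ agree with those of the oscillators up to a negligible error. It remains to identify $R\psi_0$ with the ground state.

### 3.3 The ground state

The vacuum energy is of order $N^3/a$, whereas a monopole costs only a power of $\log N$ times $1/a$. We therefore subtract the vacuum energy at the level of operators.

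Let $I=J|J|^{-1}$, taken to be zero on $\ker J$. Put $M=\frac12(1+iI)$ and $E_0=\frac14\operatorname{tr}|J|$. Then $0\le M\le1$, and
$$\xi\cdot M\xi=\tfrac12\,\xi\cdot\xi+\tfrac i4\sum_{\sigma,\sigma'}I_{\sigma\sigma'}[\xi_\sigma,\xi_{\sigma'}].$$
On $\mathcal H_0$ this equals $aH_{\rm osc}(0)-E_0$, whose lowest eigenvalue is zero.

On $\mathcal H_2$, each cell fails to commute with only four others, and $|I_{\sigma\sigma'}|\le1$. Lemma 4, the penalty term in (5), and $M\ge M^2$ therefore give, for large $d$,
$$aH(0)-E_0\ \ge\ \sum_\sigma(M\xi)_\sigma^\dagger(M\xi)_\sigma+\sum_\sigma Q_\sigma-\nu ,\tag{9}$$
with $\nu$ negligible. By §3.2, the left side has negligible expectation in $R\psi_0$. So every normalized ground state $\Omega$ is $\frac18$-confined and satisfies $(M\xi)_\sigma\Omega\approx0$. Since $1-P=2(1-P)M$, also $((1-P)\xi)_\sigma\Omega\approx0$.

*Removing charges and monopoles.* An integer vector outside $V$ has a nonzero integer divergence or net flux, so its distance from $V$ is at least $1/N$. The same holds for $\operatorname{ran}\mathsf C$. Thus $\Omega$ has negligible weight on configurations with $(m_e)\notin V$, which means $R_2R_2^\dagger\Omega\approx\Omega$.

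By Lemma 3, $\Omega_1=R_2^\dagger\Omega$ is confined and $(Ms(\xi))_\sigma\Omega_1\approx0$. Hence $((1-P)\xi)_p\Omega_1\approx0$. At a point $A$, write the principal values as $(\xi_p)=\mathsf CA-\Lambda k$ with $k$ an integer vector. The distance bound shows that points with $k\notin\operatorname{ran}\mathsf C$ have negligible weight.

If $k=\mathsf CA'$ with $A'\in V$, then $A'\in\mathcal L^*$. So, apart from a null set, $A-\Lambda A'$ lies in the set defining $R_1$. This gives $R_1R_1^\dagger\Omega_1\approx\Omega_1$. Consequently $\Omega_0=R^\dagger\Omega$ is $\frac15$-confined, and
$$R\Omega_0\approx\Omega,\qquad(Ms(\xi))_\sigma\Omega_0\approx0 .$$

*Using the oscillator gap.* Let $\Omega_0^\perp$ be the part of $\Omega_0$ orthogonal to $\psi_0$, and put $\zeta=(\xi\cdot M\xi)^{-1}\Omega_0^\perp$. The gap is at least $4/N$, and quadratic operators are bounded relative to the number operator. So $\|\xi_{\sigma'}\zeta\|$ and $\|\xi_\sigma\xi_{\sigma'}\zeta\|$ are polynomially bounded. Splitting at $|\xi_\sigma|=\Lambda/4$ and using confinement, we get
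$$\|\Omega_0^\perp\|^2=\sum_{\sigma,\sigma'}M_{\sigma\sigma'}\langle\Omega_0,\xi_\sigma\xi_{\sigma'}\zeta\rangle\approx\sum_{\sigma'}\big\langle(Ms(\xi))_{\sigma'}\Omega_0,\ \xi_{\sigma'}\zeta\big\rangle\approx0 .$$

Thus $\Omega\approx R\psi_0$ up to a phase. Two orthogonal vectors cannot both have this property, so $\Omega$ is unique. It is then an eigenvector of each Gauss operator, with the same eigenvalue $1$ as $R\psi_0$. This proves Theorem 1. ∎

## 4. Hawking Photons in Schwarzschild Spacetime

Use units in which the black hole mass is $1$, so that its surface gravity is $\kappa=1/4$. Take
$$g=-dt^2+(dr+w\,dt)^2+r^2d\Omega^2,\qquad w=\theta(t)\,w_0(r).$$
Here $\theta$ rises smoothly from $0$ at $t\le0$ to $1$ at $t\ge1$. The smooth function $w_0$ vanishes near $r=0$ and equals $\sqrt{2/r}$ for $r\ge1$. On the torus we take $L=T^2$ and cut $w$ off smoothly between $r=L/4$ and $r=L/3$.

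For $t\ge1$ and $1\le r\le L/4$, this is Schwarzschild in Painlevé–Gullstrand coordinates, on both sides of the horizon $r=2$. Since $\varepsilon=1$, *only the link–plaquette couplings are tuned, and they are static after $t=1$.*

### 4.1 The photon modes

Let $Y$ be a real, normalized, divergence-free vector spherical harmonic of degree $l\ge1$. Setting $A=\psi Y/r$ and $D=-qY/r$ reduces (1) to
$$\psi_t=q+w\psi_r,\qquad q_t=(wq+\psi_r)_r-\frac{l(l+1)}{r^2}\psi.\tag{10}$$
The other polarization follows from the duality $(D,B)\to(B,-D)$, which preserves (1) and the vacuum.

A complex solution $\varphi=(\psi,q)$ defines the conserved operator $b=i\int(\bar\psi\hat q-\bar q\hat\psi)\,dr$. This is a smeared field strength, since the radial component of $B$ is proportional to $\psi/r^2$. In the vacuum on $\mathbb R^3$,
$$[b,b^\dagger]=(\varphi,\varphi),\qquad\langle bb^\dagger+b^\dagger b\rangle=\mu(\varphi,\varphi),\qquad2\langle b^2\rangle=-\mu(\varphi,\bar\varphi).\tag{11}$$
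Here, with $\mathsf k^2=-\partial_r^2+l(l+1)/r^2$ and data taken at $t=0$,
$$(\varphi,\varphi')=i\!\int(\bar\psi q'-\bar q\psi')\,dr,\qquad\mu(\varphi,\varphi')=\langle\psi,\mathsf k\psi'\rangle+\langle q,\mathsf k^{-1}q'\rangle .$$
By the Cauchy–Schwarz inequality, $\mu$ dominates $(\cdot,\cdot)$.

In the stationary exterior, put $t_\mp=t\mp\int dr/(1\mp w)$. Then $y=(t_+-t_-)/2$ is the tortoise coordinate. For $\omega>0$, the outgoing mode $\psi_\omega$ has the asymptotics
$$\psi_\omega=\begin{cases}\mathfrak t\,e^{-i\omega t_-}\big(1+O(e^{2\kappa y})\big),&y\to-\infty,\\[2pt] e^{-i\omega t_-}\big(1+O(1/y)\big)+\mathfrak r\,e^{-i\omega t_+}\big(1+O(1/y)\big),&y\to+\infty.\end{cases}$$
The greybody factor is $\Gamma_l(\omega)=|\mathfrak t|^2=1-|\mathfrak r|^2$. These are the standard expansions at the regular singular point $r=2$ and the irregular singular point $r=\infty$ [19]. By analyticity, the error bounds hold also for derivatives in $y$ and $\omega$, locally uniformly in $\omega>0$.

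Fix a profile $\phi\in C_c^\infty(0,\infty)$ with $\int|\phi|^2=1$, and form the packet $\Psi=\int\phi\,\psi_\omega\,d\omega/\sqrt{4\pi\omega}$. The phase of $\phi$ can place it as far from the hole as desired.

Let $\chi$ be a smooth cutoff, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Let $\varphi^T$ be the solution whose data at $t=T$ are those of the function $\chi(y/T)\Psi(t-T,r)$. Let $b_T$ be the corresponding operator, built from the lattice field $\hat u(T,\cdot)$.

**Theorem 2.** *For every $n$ there is $C$ with the following property. Let $T\to\infty$ with $a\le e^{-CT}$ and $d\ge Ce^{CT}\log(L/a)$. Then the moments of $b_T,b_T^\dagger$ in $\Omega$, up to order $n$, converge to those of a thermal bosonic mode with*
$$\langle b^\dagger b\rangle=\int_0^\infty|\phi(\omega)|^2\,\frac{\Gamma_l(\omega)}{e^{2\pi\omega/\kappa}-1}\,d\omega .$$
*This holds for every multipole and both polarizations.*

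### 4.2 Proof of Theorem 2

The test function defining $b_T$ is supported in $e^{-CT}\le r-2\le CT$ and has $C^8$ norm at most $Ce^{CT}$. By Theorem 1, we may replace the lattice by the continuum field on the torus. That state is Gaussian, so we need only the limits of (11). We compute them on $\mathbb R^3$ and return to the torus in Step 5.

**Step 1: propagation back to $t=1$.** Let $F_0,F_H,F_\infty$ be the Schwartz functions $\int e^{-i\omega z}(\cdot)\,d\omega/\sqrt{4\pi\omega}$ of $z$, with $(\cdot)=\phi,\ \mathfrak t\phi,\ \mathfrak r\phi$ respectively. Integration by parts in $\omega$ gives, for every $j$,
$$\Psi=\begin{cases}F_H(t_-)+O\big(e^{2\kappa y}\langle t_-\rangle^{-j}\big),&r\le5,\\[2pt] F_0(t_-)+F_\infty(t_+)+O\big(r^{-1}(\langle t_-\rangle^{-j}+\langle t_+\rangle^{-j})\big),&r\ge4,\end{cases}\tag{12}$$
where $\langle z\rangle=1+|z|$. The same bounds hold for derivatives in $t_\pm$.

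For $t\ge1$, the exterior Killing energy is
$$\mathcal E=\int_2^\infty\Big[\tfrac{1-w}4|q-\psi_r|^2+\tfrac{1+w}4|q+\psi_r|^2+\tfrac{l(l+1)}{2r^2}|\psi|^2\Big]dr,\qquad q\mp\psi_r=\frac{2\,\partial\psi/\partial t_\mp}{1\mp w}.$$
By (12), the difference $\varphi^T-\Psi(\cdot-T)$ has energy $O(T^{-\infty})$ at $t=T$. This energy is conserved back to $t=1$, because the flux vanishes at both ends. Finite propagation speed keeps $\varphi^T$ supported in $e^{-CT}\le r-2\le CT$ during this time.

**Step 2: the two main pieces.** At $t=1$, the function $x=e^{-\kappa t_-}$ is smooth across the horizon and has a simple zero there. Extend $x$ and $t_+$ to $0\le t\le1$ as constants along outgoing and ingoing light rays respectively. Define
$$\psi^H=\chi\big(2(t_--T)/T\big)F_H(t_--T),\qquad\psi^\infty=\chi\big(2(t_+-T)/T\big)F_\infty(t_+-T),$$
with $\psi^H=0$ for $x\le0$. Denote their Cauchy data by $\varphi^H$ and $\varphi^\infty$.

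Both functions solve (10) exactly if the potential is omitted. The first is supported in an exponentially short interval within $r\ge1$. The second is supported where $r$ is comparable to $T$.

At $t=1$, split $\varphi^T-\varphi^H-\varphi^\infty=\delta_1+\delta_2$ by a smooth partition of unity, with $\delta_1$ supported in $r\le5$ and $\delta_2$ in $r\ge4$. On the first region $e^{2\kappa y}\le Ce^{-\kappa t_-}$, so (12) gives $\mathcal E(\delta_1)=O(T^{-\infty})$. On the second region it gives $\mathcal E(\delta_2)=O(T^{-2})$.

**Step 3: the remainders do not contribute.** On $r\ge4$, $\mathcal E$ is comparable to the ordinary energy $\|q\|^2+\|\mathsf k\psi\|^2$. Under (10), the ordinary energy changes by a bounded factor between $t=1$ and $t=0$.

The inequality $\mathsf k^2\ge r^{-2}$ gives $\|\psi/r\|\le\|\mathsf k\psi\|$ and, by duality, $\|\mathsf k^{-1}q\|\le\|rq\|$. For data supported in $r\le CT$, the form $\mu$ is therefore at most $CT$ times the ordinary energy. Hence $\mu(\delta_2,\delta_2)=O(1/T)$. The omitted potential term for $\psi^\infty$ is a source of $L^2$ norm $O(T^{-2})$, and its contribution tends to zero by the same estimate.

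For $\delta_1$, cut $q\pm\psi_r$ into $O(T)$ dyadic pieces, with $r-2$ comparable to $2^{-j}$. A function $F$ supported in an interval of length $2^{-j}$ satisfies
$$\|F\|^2_{H^{-1/2}}\le C(1+|j|)\,2^{-j}\|F\|_{L^2}^2,$$
as one sees by splitting its Fourier transform at $|k|=2^j$. Since $1-w$ is comparable to $r-2$, we obtain
$$\|\delta_1\|_{H^{1/2}\times H^{-1/2}}\le CT^{3/2}\,\mathcal E(\delta_1)^{1/2}=O(T^{-\infty}).$$

The strictly hyperbolic evolution back to $t=0$ is bounded in this norm and keeps the support in $1\le r\le7$. There the squared norm dominates $\mu$. The omitted potential term for $\psi^H$ has exponentially small $L^2$ norm, so it does not contribute either. Thus $\varphi^T-\varphi^H-\varphi^\infty$ tends to zero in the $\mu$-norm at $t=0$.

**Step 4: the spectrum.** At $t=0$ we have $q^H=-\psi^H_r$ and $q^\infty=\psi^\infty_r$. Changing variables to $t_\mp$ gives
$$(\varphi^H,\varphi^H)\to\int|\mathfrak t\phi|^2,\qquad(\varphi^\infty,\varphi^\infty)\to\int|\mathfrak r\phi|^2 .$$
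Appendix B shows that
$$\mu(\varphi^H,\varphi^H)\to\int|\mathfrak t\phi|^2\coth\frac{\pi\omega}\kappa\,d\omega,\qquad\mu(\varphi^\infty,\varphi^\infty)\to\int|\mathfrak r\phi|^2d\omega .\tag{13}$$
It also shows that the cross terms, and the pairings with complex conjugates, tend to zero. By (11),
$$[b,b^\dagger]\to1,\qquad\langle b^2\rangle\to0,\qquad\langle b^\dagger b\rangle\to\frac12\int|\phi|^2\,\Gamma_l\Big(\coth\frac{\pi\omega}\kappa-1\Big)d\omega,$$
which is the stated occupation number.

**Step 5: the torus.** The solution stays in $r\le CT$, so it never meets the cutoff in $w$. Only the symmetric part $\frac12\langle v,|\mathcal J|^{-1}v'\rangle$ of (2) changes. By Poisson summation, its kernel $1/(4\pi^2|x|^2)$ acquires periodic images.

The fields $v,v'$ have zero integral, so we may subtract from each image its Taylor polynomial of degree one. Now rescale the support to unit size, which leaves $\mu$ invariant. The images then sum to a smooth kernel whose derivatives are all $O((T/L)^4)$. The correction is therefore $O((T/L)^4)\,\mu(\varphi^T,\varphi^T)$, which tends to zero. ∎

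## 5. Conclusion

Local tuning of one finite-dimensional, gauge-invariant Hamiltonian reproduces quantum electromagnetism on any smooth 3+1 dimensional metric of the form considered in Section 2. Both polarizations are present, and the convergence is second order. For a fixed spacetime, $\log_2\log(1/a)+O(1)$ qubits per link suffice. Static couplings describe both sides of a Schwarzschild horizon, and the lattice provably radiates at the Hawking temperature.

The results have three limitations. First, the Hamiltonian (5) involves up to seven links and is not Wen's two-body model. Second, $d$ grows with $1/a$, and our sufficient value grows exponentially with $T$. Euclidean $\mathbb Z_d$ models have a massless phase at fixed large $d$ [20], but we prove nothing at fixed $d$. Third, for a black hole of mass $\mathsf M$, Theorem 2 covers times up to a constant multiple of $\mathsf M\log(\mathsf M/a)$. This is the scaling found numerically in one dimension in [7]. We make no claim about later times, when the radiation would originate below the lattice scale.

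## Appendix A. When is a $d$-level system an oscillator?

*Proof of Lemma 3.* Call the variables restricted by $S$ the *cut* variables. They are the plaquette variables for $R_1$ and the link variables for $R_2$. The operators $R_i^\dagger R_i$ project onto configurations where all cut variables have modulus below $\Lambda/2$. This gives the last claim.

The map $S$ exactly intertwines $s(\xi_\sigma)$ and $\mathbf 1(|\xi_\sigma|>r\Lambda)$ when $\xi_\sigma$ is a cut variable. For any other variable, $e^{i\tau\xi_\sigma}$ is a translation that moves four cut variables by $\pm\tau$.

Suppose these four have modulus at most $\Lambda/4$, and $|\tau|\le\Lambda/8$. Then a configuration belongs to the set defining $S$, or to its image, exactly when its translate does. The translation also commutes with the identification of the two sets. Hence
$$Se^{i\tau\xi_\sigma}\varphi\approx e^{i\tau\xi_\sigma}S\varphi\qquad(|\tau|\le\Lambda/8).$$
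Summing over (7), where the terms with $|\tau|>\Lambda/8$ are negligible, proves the claim about $s$.

For confinement, let $F$ be the indicator of $|x|\le(r+r')\Lambda/2$ convolved with the unit Gaussian. Periodize it if $\xi_\sigma$ is a principal value; a variable that is not cut has the same type in both spaces. The Fourier transform of $F$ has polynomially bounded mass, of which a negligible part lies at $|\tau|>\Lambda/8$. Therefore
$$S\varphi\approx SF(\xi_\sigma)\varphi\approx F(\xi_\sigma)S\varphi .$$
Since $F\approx0$ beyond $r'\Lambda$, the vector $S\varphi$ is $r'$-confined. ∎

*Proof of Lemma 4.* Call a function *remote* if it is $O(\Lambda)$ and vanishes for $|x|\le\Lambda/4$. If $F$ is remote and $|\tau|\le\Lambda/8$, then (6) gives
$$F(\xi_\sigma)e^{i\tau\xi_{\sigma'}}=Q_\sigma F(\xi_\sigma)e^{i\tau\xi_{\sigma'}}Q_\sigma.\tag{14}$$

Write $\xi_\sigma=s_\sigma+\rho_\sigma$ with $s_\sigma=s(\xi_\sigma)$. Then $\rho_\sigma$ is remote up to a negligible term. The expectation of $[\rho_\sigma,\rho_{\sigma'}]$ is at most $C\Lambda^2\|Q_\sigma\varphi\|\|Q_{\sigma'}\varphi\|+\nu$. By (7) and (14), that of $[\rho_\sigma,s_{\sigma'}]$ is at most $Cd\log d\,\|Q_\sigma\varphi\|^2+\nu$. The term $[s_\sigma,\rho_{\sigma'}]$ is symmetric to this one.

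Finally,
$$[s_\sigma,e^{i\tau\xi_{\sigma'}}]=\big(s(\xi_\sigma)-s(\xi_\sigma+\tau J_{\sigma\sigma'})\big)e^{i\tau\xi_{\sigma'}}.$$
For $|\tau|\le\Lambda/8$, the bracket is $-\tau J_{\sigma\sigma'}$ plus remote and negligible terms. The remote terms are controlled by (14). The main terms sum to $iJ_{\sigma\sigma'}s'(\xi_{\sigma'})$, and $s'-1$ is remote up to a negligible term. ∎

## Appendix B. When does the vacuum look thermal?

Projecting the three-dimensional kernel $1/(2\pi^2|x-x'|^2)$ onto degree $l$ shows that $\mathsf k^{-1}$ has kernel
$$\frac1\pi\mathcal Q_l(z)=\frac1\pi P_l(z)\log\frac{r+r'}{|r-r'|}+\text{a polynomial in }z,\qquad z=\frac{r^2+r'^2}{2rr'},$$
where $P_l$ and $\mathcal Q_l$ are the Legendre functions. Note that $P_l(z)-1$ is divisible by $(r-r')^2$. On compact subsets of $(0,\infty)^2$, the kernel is therefore $-\pi^{-1}\log|r-r'|$ plus a remainder. The derivatives of the remainder up to second order are at most logarithmically singular.

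Let $q=\pm\psi_r$, and write $\mathsf k=\mathsf k^{-1}\mathsf k^2$. Integrate by parts in the remainder, and use the scale invariance of $\mu$. For $\psi$ supported in $\varrho$ times a fixed compact subset of $(0,\infty)$, this gives
$$\mu(\varphi,\varphi)=\frac1\pi\iint_{\mathbb R^2}\frac{|\psi(r)-\psi(r')|^2}{(r-r')^2}\,dr\,dr'+O\big(\|\psi\|^2/\varrho\big).\tag{15}$$
The error tends to zero both for $\psi^H$, with $\varrho=1$, and for $\psi^\infty$, with $\varrho=T$.

The double integral is invariant under affine changes of variable. It changes by a factor $1+o(1)$ under a change whose derivative is constant up to a factor $1+o(1)$. On an interval containing the support, $r\mapsto x$ is such a change for $\psi^H$, and $r\mapsto t_+$ is one for $\psi^\infty$. We extend both affinely outside that interval.

For a profile $F(t_+)$, Plancherel's theorem turns the main term of (15) into $\frac1\pi\int|\omega||\hat F|^2d\omega$.

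For a profile $F(t_-)$ with $x=e^{-\kappa t_-}$, pairs of points with $x,x'>0$ give the kernel $\kappa^2/\big(4\sinh^2(\kappa z/2)\big)$, where $z=t_--t_-'$. Pairs with one point at negative $x$ add $\frac{2\kappa}\pi\int|F|^2$. The identity
$$\int_{\mathbb R}(1-\cos\omega z)\frac{\kappa^2\,dz}{4\sinh^2(\kappa z/2)}=\pi\omega\coth\frac{\pi\omega}\kappa-\kappa$$
then turns the main term into $\frac1\pi\int\omega\coth(\pi\omega/\kappa)|\hat F|^2d\omega$.

The cut-off profiles converge to $F_H$ and $F_\infty$ in the Schwartz topology. Since $|\hat F_H|^2=\pi|\mathfrak t\phi|^2/\omega$ and $|\hat F_\infty|^2=\pi|\mathfrak r\phi|^2/\omega$, we obtain (13). Both limiting forms are diagonal in frequency. By polarization, the pairing of each packet with its complex conjugate therefore tends to zero.

Finally, the kernel and its derivatives are bounded between the supports of $\psi^H$ and $\psi^\infty$. The cross terms are thus $O(\|\psi^H\|_{L^1}\|\psi^\infty\|_{L^1})$, which tends to zero.
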